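\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent{\it Proof.} }{\hfill$\Box$\medskip}
\newcommand{\A}{{\cal A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\zl}{\lambda}

\title{Saletan contractions: a proof without\\ the Riesz decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Cari\~nena, Grabowski and
Marmo on linear contractions of arbitrary products on sections of a vector
bundle. The splitting of the fibers into invertible and nilpotent parts, and
the expansion of the resolvent on the latter, are replaced by a single
inclusion $S\subset N(S)$. No regularity of the tensor $N$ and no continuity
of the product are assumed. The argument also applies to operators on Banach
spaces which admit no such splitting.
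\end{abstract}

\section{Introduction}

Let $\A$ be a real or complex vector space with a bilinear product
$\mu(X,Y)=X*Y$, and let $N:\A\to\A$ be linear. Whenever $U(\zl)=\zl I+N$ is
invertible, the formula
\begin{equation}\label{family}
X*^\zl Y=U(\zl)^{-1}\bigl(U(\zl)X*U(\zl)Y\bigr)
\end{equation}
gives an isomorphic copy of $\mu$. Given a notion of convergence in $\A$, one
asks for which $N$ these copies have a limit as $\zl\to0$. The limit is called
a {\it contraction} of $\mu$.

For finite-dimensional Lie algebras the question goes back to \.In\"on\"u and
Wigner \cite{IW} and was answered by Saletan \cite{Sa}. Cari\~nena, Grabowski
and Marmo \cite[Theorem 2]{CGM} extended the answer to all products on
sections of a vector bundle, and expressed it through the Nijenhuis torsion
$T$ of $N$. Theirs is the only proof in this generality that we know of.

That proof first reduces the question to the convergence of $U(\zl)^{-1}T$.
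It then splits each fiber into a part where $N$ is invertible and a part where
$N$ is nilpotent (the Riesz, or Fitting, decomposition), and splits $T$
accordingly. On the nilpotent part $U(\zl)^{-1}$ is expanded in a geometric
series, and the resulting poles force the corresponding component of $T$ to
vanish. Finally the limit is computed on the other part and its smoothness is
discussed. The same decomposition underlies Saletan's criterion and the later
work of Popovych \cite{Po}.

We keep the initial reduction, and the easy fact that inverses converge where
$N$ is invertible. Everything concerning the nilpotent part is removed. If the
vectors $U(\zl)^{-1}t$ converge, then the equation defining them says that
their span $S$ satisfies $S\subset N(S)$. So the limit lies in the image of
every power of $N$, and nothing more is needed.

The linear algebra involved has well-known relatives. Limits of this kind are
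classical in the theory of the Drazin inverse \cite{BI,Me}, and no novelty is
claimed for the statement of Lemma 1 below. The identity (\ref{key}) is of the
kind used in Abelian ergodic theorems to place a limit in the closure of a
range \cite[Ch.~VIII, \S4]{Yo}. Subspaces with $S\subset N(S)$ are familiar
from the Wong sequences of a matrix pencil \cite{Wo,BIT}. Our contribution is
to combine the last two ideas into a proof of the contraction theorem.

The whole proof is in Section 2. Section 3 contains examples which show how
the statement has to be read when the rank of $N$ varies. In Section 4 we
apply the same argument in a setting where the Riesz decomposition need not
exist.

\section{Existence and form of linear contractions}

Let $E$ be a smooth vector bundle of rank $n$ over a manifold $M$, let $\A$ be
its space of smooth sections, and let $\mu(X,Y)=X*Y$ be any bilinear product
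on $\A$. Fix a smooth $(1,1)$-tensor $N:E\to E$ and put
$$
E^1_p=N^n(E_p),\qquad
\A^1=\{X\in\A:\ X_p\in E^1_p\ \text{ for all }p\in M\}.
$$
These are the spaces $E^1_p$ and $\A^1$ of \cite{CGM}. The decreasing chain
$E_p\supset N(E_p)\supset N^2(E_p)\supset\cdots$ is constant after at most $n$
steps, so $N$ maps $E^1_p$ onto itself and is invertible there.

At each point $p$ the map $U(\zl)=\zl I+N$ is invertible for all small
$\zl\ne0$, since $N_p$ has finitely many eigenvalues. Only such $\zl$ are
considered. Limits of sections are taken point by point, as in the proof in
\cite{CGM}.

\begin{lemma}
Let $t,v\in E_p$ and $v_\zl=U(\zl)^{-1}t$. Then $v_\zl\to v$ as $\zl\to0$ if
and only if $v\in E^1_p$ and $Nv=t$.
\end{lemma}
\begin{pf}
Suppose $v_\zl\to v$. Letting $\zl\to0$ in $\zl v_\zl+Nv_\zl=t$ gives $Nv=t$,
so the same equation can be written as
\begin{equation}\label{key}
v_\zl=N\Bigl(\frac{v-v_\zl}{\zl}\Bigr).
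\end{equation}
The linear span $S\subset E_p$ of all the $v_\zl$ is closed, so it contains
$v$. By (\ref{key}) we have $S\subset N(S)$, and therefore
$$
v\in S\subset N(S)\subset\cdots\subset N^n(S)\subset E^1_p .
$$
Conversely, on $E^1_p$ the maps $U(\zl)$ tend to the invertible map $N$, so
$U(\zl)^{-1}Nv\to v$ for every $v\in E^1_p$.
\end{pf}

Now take $X,Y\in\A$. The {\it derived product} and the {\it Nijenhuis torsion}
are the smooth sections
\begin{align*}
\delta&=\delta_N\mu(X,Y)=NX*Y+X*NY-N(X*Y),\\
T&=T_N\mu(X,Y)=NX*NY-N\delta .
\end{align*}
They satisfy
$$
U(\zl)X*U(\zl)Y=U(\zl)(\zl\,X*Y+\delta)+T,
$$
because both sides expand to $\zl^2X*Y+\zl(NX*Y+X*NY)+NX*NY$. Thus, as
observed in \cite{CGM},
\begin{equation}\label{division}
X*^\zl Y=\zl\,X*Y+\delta+U(\zl)^{-1}T .
\end{equation}
Any smooth section can be written as $\delta+\tau$ with $\tau\in\A$. By
(\ref{division}) and Lemma 1, applied at every point,
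\begin{equation}\label{equiv}
\lim_{\zl\to0}X*^\zl Y=\delta+\tau
\quad\Longleftrightarrow\quad
\tau\in\A^1\ \text{ and }\ N\tau=T .
\end{equation}
So a smooth limit exists exactly when $T\in N(\A^1)$. The section $\tau$ is
unique because limits are unique. The limit is bilinear in $X,Y$ because each
$X*^\zl Y$ is. Lastly, $N(\delta+\tau)=N\delta+T=NX*NY$. This proves all the
assertions of the following theorem.

\begin{theorem}[Cari\~nena, Grabowski, Marmo]
Let $\mu$ be a bilinear product on the smooth sections $\A$ of a vector bundle
$E$, let $N:E\to E$ be a smooth $(1,1)$-tensor, and let $U(\zl)=\zl I+N$. The
following conditions are equivalent.
\begin{itemize}
\item[(i)] For all $X,Y\in\A$ the limit
$$
X*_NY=\lim_{\zl\to0}U(\zl)^{-1}\bigl(U(\zl)X*U(\zl)Y\bigr)
$$
exists, and $*_N$ is a bilinear product on $\A$.
\item[(ii)] For all $X,Y\in\A$ the torsion $T_N\mu(X,Y)$ belongs to $N(\A^1)$.
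\end{itemize}
Under these conditions exactly one section $\tau_N\mu(X,Y)\in\A^1$ is mapped
by $N$ to $T_N\mu(X,Y)$, and
$$
X*_NY=\delta_N\mu(X,Y)+\tau_N\mu(X,Y),\qquad N(X*_NY)=NX*NY .
$$
In particular, $N$ is a homomorphism from $(\A,*_N)$ to $(\A,*)$.
\end{theorem}

\noindent
{\bf Remark.} No limit was ever taken inside $\mu$, so the point-wise
continuity of $\mu$ assumed in \cite{CGM} is not needed. The product need not
act fiber-wise either, since Lemma 1 is applied only to the values of the
section $T$.

\medskip\noindent
{\bf Remark.} If $E^1$ has constant rank, the convergence in (i) is
automatically uniform on compact sets, with all derivatives. Indeed, $E^1$ is
then a subbundle. Over a relatively compact open set and for small $\zl$, the
map $U(\zl)$ is invertible on $E/E^1$ when $\zl\neq0$, and on $E^1$ even when
$\zl=0$. Hence for $T\in\A^1$ the right-hand side of (\ref{division}) extends
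smoothly in $(\zl,p)$ across $\zl=0$.

\section{Examples}

We use the product of \cite[Example 2]{CGM}. Let $\A=C^\infty(\R)$ and
$f*g=f'g'$, and let $N$ be the multiplication by $x^k$, $k\ge1$. Then $\A^1$
consists of the functions vanishing at $0$, and
\begin{equation}\label{example}
T_N\mu(f,g)=k^2x^{2k-2}fg,\qquad
U(\zl)^{-1}T_N\mu(f,g)=\frac{k^2x^{2k-2}}{\zl+x^k}\,fg .
\end{equation}

\noindent
{\bf Example 1.} For $k=3$ condition (ii) holds, with $\tau_N\mu(f,g)=9xfg$,
and the contraction is
$$
f*_Ng=x^3f'g'+3x^2(f'g+fg')+9xfg .
$$
The fraction in (\ref{example}) has a pole at $x=-\zl^{1/3}$, so the
convergence is not uniform on any neighbourhood of $0$. Without the constant
rank assumption, the limit in Theorem 1 therefore cannot be taken to be
locally uniform.

\medskip\noindent
{\bf Example 2.} For $k=2$ the torsion $4x^2fg$ always lies in $N(\A)$, but it
lies in $N(\A^1)$ only if $f(0)g(0)=0$. Accordingly, the last expression in
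(\ref{example}) tends to $4fg$ for $x\ne0$ and to $0$ at $x=0$, so the limit
exists but is in general discontinuous. This case is presented in \cite{CGM}
as satisfying the hypothesis of the theorem, which it does not quite do. The
product written there is the smooth extension of the limit from
$\R\setminus\{0\}$.

\section{Contractions of products on Banach spaces}

This section is not needed for Theorem 1. It shows that the Riesz
decomposition is not used implicitly in the argument above.

Let $\A$ be a Banach space with a bilinear product $\mu$, and let $N$ be a
bounded operator such that $U(\zl)$ is invertible for $0<\zl<\varepsilon$.
Limits are now taken in norm, as $\zl\to0^+$. Define $\A^1$ to be the closed
span of all subspaces $W$ with $W\subset\overline{N(W)}$. Then
$\A^1\subset\overline{N(\A^1)}$. It follows that $\overline{N(\A^1)}$ is
itself one of the subspaces $W$, whence $\overline{N(\A^1)}=\A^1$. In finite
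dimension $n$ this definition gives $\A^1=N^n(\A)$, as before.

\begin{theorem}
In this setting condition (i) of Theorem 1 implies (ii). If the operators
$\zl U(\zl)^{-1}$, $0<\zl<\varepsilon$, are uniformly bounded on $\A^1$, then
all the assertions of Theorem 1 hold.
\end{theorem}
\begin{pf}
Formula (\ref{division}) is purely algebraic, so only the two implications of
Lemma 1 have to be checked, with $\A^1$ in place of $E^1_p$.

If $v_\zl\to v$, then $Nv=t$, and by (\ref{key}) the closed span $S$ of the
$v_\zl$ satisfies $S\subset\overline{N(S)}$. Hence $v\in S\subset\A^1$.

The converse is the usual ergodic argument (cf.\ \cite{Yo}). For $w\in\A^1$
the uniform bound gives
$$
\zl U(\zl)^{-1}Nw=\zl\bigl(w-\zl U(\zl)^{-1}w\bigr)\longrightarrow0 .
$$
As $N(\A^1)$ is dense in $\A^1$, the same bound yields $\zl U(\zl)^{-1}v\to0$
for every $v\in\A^1$. Thus $U(\zl)^{-1}Nv=v-\zl U(\zl)^{-1}v\to v$.
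\end{pf}

\noindent
{\bf Example 3.} Let $N$ be the multiplication by $x$ on $\A=C[0,1]$. It is
injective but not invertible, so $\A$ does not split into an invertible and a
nilpotent part. Here $\A^1=\{f:f(0)=0\}$ and $\|\zl U(\zl)^{-1}\|=1$ for
$\zl>0$, so Theorem 2 applies to every product on $\A$.

\section{Conclusions}

The contraction theorem of \cite{CGM} follows from the division formula
(\ref{division}), the inclusion $S\subset N(S)$, and the continuity of matrix
inversion. The criterion, the smoothness condition and the form of the
contracted product are all read off from the one equivalence (\ref{equiv}).
The nilpotent part of $N$ plays no role in the proof.

\end{document}
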